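\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\So}{\mathcal{S}_0}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avr}[2]{\left\langle#1\right\rangle_{#2}}
\newcommand{\opn}[1]{\|#1\|_{H^p\to L^q}}

\begin{document}

\title[The operator norm of bilinear multipliers]{The Operator Norm of Bilinear Fourier Multipliers on Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_m$ be a scale invariant bilinear Fourier multiplier whose symbol is singular only where one of the frequencies $\xi$, $\eta$, $\xi+\eta$ vanishes. Under regularity and nondegeneracy assumptions on $m$, we determine the norm of $f\mapsto T_m(f,g)$ from $H^p(\rn)$ to $L^q(\rn)$, up to constants, for $0<q\le p<\infty$ and $g\in L^2(\rn)$. With $\frac1q=\frac1p+\frac1r$, it is the sum of the $\dot F^0_{r,\infty}$ norm of $g$ and of three Hardy, $BMO$ or Lebesgue norms, which are read off from the traces of $m$ on the three singular planes. We deduce a necessary and sufficient condition for the Coifman--Meyer inequality to be reversible when $1<q<p$, a converse of the Kenig--Ponce--Vega inequality for all $q>\frac{n}{n+s}$, and the off-diagonal norms of Calder\'on and fractional commutators.
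\end{abstract}
\maketitle

\section{Introduction}
A bounded function $m$ on $\rn\times\rn$ defines the bilinear operator
\[
T_m(f,g)(x):=\iint m(\xi,\eta)\hat f(\xi)\hat g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
Bony's paraproducts \cite{Bony}, the commutators of Calder\'on \cite{Cal} and of Coifman, Rochberg and Weiss \cite{CRW}, and the error term in the fractional Leibniz rule \cite{KPV} all have this form. For $m$ smooth away from the origin and invariant under dilations, the theorem of Coifman and Meyer \cite{CM}, extended to Hardy spaces by Grafakos and Kalton \cite{GK}, states that
\begin{equation}\label{CM}
\|T_m(f,g)\|_{L^q}\lesssim\|f\|_{H^p}\|g\|_{H^r},\qquad \frac1q=\frac1p+\frac1r,\quad 0<p,r<\infty .
\end{equation}
The smallest quantity that can replace $\|g\|_{H^r}$ here is the operator norm of $T_m(\cdot,g)$. In this paper we compute that norm for a class of symbols containing all the examples above. For instance, if $m$ is smooth and nondegenerate and $m(\xi,0)=0$, then
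\[
\opn{T_m(\cdot,g)}\simeq\|m(0,D)g\|_{H^r}+\|m(-D,D)g\|_{H^r}+\Big\|\sup_{j\in\mathbb Z}|\Delta_jg|\Big\|_{L^r},
\]
where $\Delta_j$ are the Littlewood--Paley operators and $H^r$ is replaced by $BMO$ when $p=q$. The general formula is Theorem \ref{main}, and its applications are in Section \ref{applications}.\\

The diagonal case $1<p=q<\infty$ has a long history. The norm of the commutator of $g$ with a singular integral is comparable to $\|g\|_{BMO}$ \cite{CRW,Jan,Uch}, and so is that of a dyadic paraproduct \cite{Bla}. Commutators with fractional derivatives were treated in \cite{Cal,Mur,You}. Janson and Peetre \cite{JP} built a general $L^2$ theory of the operators $T_m(\cdot,g)$, which they called paracommutators. They found that boundedness is governed by $L^\infty$, by $BMO$ or by a Besov space, according to the behavior of $m$ near the planes $\eta=0$, $\xi=0$ and $\xi+\eta=0$. See \cite{CLi} for bounds on $L^p$. Our description of symbols by these three planes, and our nondegeneracy condition for $q>1$, are modeled on theirs.

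For $q<p$ the condition on $g$ is global, and the lower bounds known to us concern particular operators. Hyt\"onen \cite{Hyt} proved that the commutator of $g$ with a nondegenerate Calder\'on--Zygmund operator has $L^p\to L^q$ norm comparable to the $L^r$ norm of $g$ modulo constants when $1<q<p<\infty$, and he asked for a broader context for results of this kind. H\"anninen, Lorist and Sinko \cite{HLS} obtained weighted versions, together with the analogue for dyadic paraproducts. Shaabani \cite{Sha} reached the range $q<1$, where duality is unavailable. He showed that the $H^p\to H^q$ norm of a dyadic paraproduct is comparable to the $H^r$ norm of its symbol, and proved the same for the square function associated with a Fourier paraproduct. Bi-parameter dyadic analogues are in \cite{Sha2,Sha3}.

In these results the answer is the norm that appears in \eqref{CM}. For a general symbol this is false: the operator norm may be a strictly smaller Triebel--Lizorkin norm, and it may measure different frequency cones of $g$ in different spaces. We assume throughout that $g\in L^2$, so that all the objects in the formula are functions; no estimate involves $\|g\|_{L^2}$. For their particular operators, \cite{Hyt} and \cite{Sha} allow more general $g$ and also treat $p<q$, and \cite{Hyt} allows rough and non-convolution kernels.\\

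Our proof splits $T_m(\cdot,g)$ into a pointwise product, a paraproduct, an adjoint paraproduct and a remainder, as in the $T(1)$ theorem \cite{DJ}. We then show that these four parts cannot cancel each other. First we prove that testing an arbitrary bounded operator from $H^p$ to $L^q$ on wave packets produces a maximal function in $L^r$. This step adapts the random test functions and the level set argument of \cite{Sha}; randomization is used in the same way in \cite{Lue,Hyt}. It reduces most of the problem to inequalities on a single cube.

Two difficulties remain when $q<1$. A small $L^q$ norm does not make a Fourier coefficient small, so we cannot recover $\Delta_jg$ by pairing. We form instead a determinant of several outputs, in which the high frequencies of $g$ cancel to any prescribed order, and apply Nikolskij's inequality to it. Also, the adjoint paraproduct cannot be handled by transposition. We compare it with a positive wavelet model and test the model on a function built from the wavelet coefficients of its symbol.

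\section{Preliminaries}
\subsection{Notation}
The exponents always satisfy
\[
0<q\le p<\infty,\qquad \frac1r=\frac1q-\frac1p,
\]
so that $q<r\le\infty$. We put $t=1$ if $q>1$ and $t=q/2$ if $q\le1$, and we put $L=2n/t$. Implicit constants may depend on $n,p,q$, on the symbol and on fixed auxiliary functions, but never on $g$. Inequalities between norms are understood in $[0,\infty]$, and $\|\cdot\|_s$ is the $L^s(\rn)$ (quasi) norm.

A cube is a set $Q=x_Q+l(Q)[0,1)^n$, and $\avr{h}{Q}$ is the average of $h$ over it. The maximal operator $M_th(x):=\sup_{Q\ni x}\avr{|h|^t}{Q}^{1/t}$ is bounded on $L^q$ and on $L^r$.

Let $\So$ be the set of functions $f$ with $\hat f\in C_c^\infty(\rn\setminus\{0\})$, which is dense in $H^p$. For $f\in\So$, $g\in L^2$ and bounded $m$ we have
\[
\widehat{T_m(f,g)}(\zeta)=\int m(\zeta-\eta,\eta)\hat f(\zeta-\eta)\hat g(\eta)\,d\eta,\qquad \|T_m(f,g)\|_2\le\|m\|_\infty\|\hat f\|_1\|g\|_2 .
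\]
For a linear map $T:\So\to L^2$, the norm $\opn{T}$ is the supremum of $\|Tf\|_q/\|f\|_{H^p}$ over nonzero $f\in\So$.

\subsection{Littlewood--Paley Operators and Function Spaces}
Fix a smooth radial function $\phi$ with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$, and let $\psi(\xi)=\phi(\xi)-\phi(2\xi)$. We write $S_j=\phi(2^{-j}D)$ and $\Delta_j=\psi(2^{-j}D)$, and we use the Peetre maximal functions
\[
\Delta_j^*h(x):=\sup_{y\in\rn}\frac{|\Delta_jh(y)|}{(1+2^j|x-y|)^L},\qquad \G h:=\sup_{j\in\mathbb Z}\Delta_j^*h .
\]
The Hardy norm is $\|h\|_{H^p}:=\|\sup_{s>0}|\phi(sD)h|\|_p$. We abbreviate $\dot F^0_{r,\infty}$ to $F^r$, and we set
\[
X^r:=H^r\quad(r<\infty),\qquad X^\infty:=BMO .
\]
The following facts can be found in \cite{FS,Ste,Tri}. For $h\in L^2$,
\begin{gather*}
\|h\|_p\le\|h\|_{H^p}\simeq\Big\|\Big(\sum_j|\Delta_jh|^2\Big)^{\frac12}\Big\|_p\simeq\Big\|\Big(\sum_j(\Delta_j^*h)^2\Big)^{\frac12}\Big\|_p,\\
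\|h\|_{F^r}:=\Big\|\sup_j|\Delta_jh|\Big\|_r\simeq\|\G h\|_r\lesssim\|h\|_{X^r}.
\end{gather*}
If $\hat u_j$ is supported where $|\xi|\simeq2^j$ and $\sum u_j$ converges in $L^2$, then
\begin{equation}\label{annuli}
\Big\|\sum_ju_j\Big\|_q\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{\frac12}\Big\|_q .
\end{equation}
If $u\in L^1$ and $\hat u$ is supported in a ball of radius $N$, Nikolskij's inequality gives
\begin{equation}\label{nik}
\|u\|_1\lesssim N^{n(\frac1t-1)}\|u\|_t .
\end{equation}

Let $\M$ be the algebra of smooth functions $\tau$ on $\rn\setminus\{0\}$ with $\tau(2\xi)=\tau(\xi)$. For $\tau\in\M$, the operator $\tau(D)$ preserves $\So$, is bounded on $H^p$ and on $BMO$, and satisfies $\Delta_j^*(\tau(D)h)\lesssim\Delta_j^*h$. We also need a bilinear version of the last estimate. If
\[
|\partial_\xi^\alpha\partial_\eta^\beta\mu|\le C_{\alpha\beta}B\,2^{-i|\alpha|-j|\beta|}\quad\text{for }2^{i-2}\le|\xi|\le2^{i+2},\ 2^{j-2}\le|\eta|\le2^{j+2},
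\]
then a smooth truncation of $\mu$ to this set has a rapidly decreasing kernel, and therefore
\begin{equation}\label{block}
|T_\mu(\Delta_if,\Delta_jg)|\lesssim B\,\Delta_i^*f\,\Delta_j^*g .
\end{equation}

\subsection{Wavelets and Molecules}
Let $w$ be one of the $2^n-1$ real Meyer wavelets; it belongs to $\So$. For a dyadic cube $Q$ put $w_Q(x)=w((x-x_Q)/l(Q))$ and $h_Q=|Q|^{-1}\int hw_Q$. For $h\in L^2$ and $0<s<\infty$,
\begin{align}
\|h\|_{H^s}&\simeq\sum_w\Big\|\Big(\sum_Q|h_Q|^2\one_Q\Big)^{\frac12}\Big\|_s,\label{wavH}\\
\|h\|_{BMO}&\simeq\sum_w\sup_{Q_0}|Q_0|^{-\frac1s}\Big\|\Big(\sum_{Q\subseteq Q_0}|h_Q|^2\one_Q\Big)^{\frac12}\Big\|_s ,\label{wavB}
\end{align}
where all cubes are dyadic; see \cite{Mey} and \cite[Sections 2 and 5]{FJ}. By the molecular estimate of Frazier and Jawerth \cite[Theorem 3.5]{FJ}, for $f\in\So$, points $y_Q\in Q$ and finite sums,
\begin{equation}\label{synth}
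\Big\|\sum_Qs_Qf\Big(\frac{\cdot-y_Q}{l(Q)}\Big)\Big\|_{H^p}\le C_f\Big\|\Big(\sum_Q|s_Q|^2\one_Q\Big)^{\frac12}\Big\|_p .
\end{equation}
When the target is a Lebesgue space, one vanishing moment is enough.

\begin{lemma}\label{molecules}
Let $\sigma>\max\{0,n(\frac1q-1)\}$. Suppose that for each dyadic cube $Q$,
\[
\int\mu_Q=0,\qquad|\mu_Q(x)|+l(Q)|\nabla\mu_Q(x)|\le\Big(1+\frac{|x-x_Q|}{l(Q)}\Big)^{-n-\sigma}.
\]
Then finite sums satisfy $\|\sum s_Q\mu_Q\|_q\lesssim\|S\|_q$, where $S=(\sum|s_Q|^2\one_Q)^{1/2}$.
\end{lemma}

\begin{proof}
For $q>1$ this is again \cite[Theorem 3.5]{FJ}. For $q\le1$ let $\Omega_k=\{S>2^k\}$. Each $Q$ with $s_Q\ne0$ lies in exactly one of the families
\[
\mathcal B_k=\{Q:\ s_Q\neq0,\ |Q\cap\Omega_k|>\tfrac12|Q|\ge|Q\cap\Omega_{k+1}|\}.
\]
Let $Q_0$ be maximal in $\mathcal B_k$, and let $u$ be the sum of $s_Q\mu_Q$ over those $Q\in\mathcal B_k$ that lie in $Q_0$. The case $q=2$ gives $\|u\|_2^2\lesssim\int_{Q_0\setminus\Omega_{k+1}}S^2\lesssim4^k|Q_0|$. Since $|s_Q|\le2^{k+1}$ on $\mathcal B_k$, we also have, for $x\notin3Q_0$,
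\[
|u(x)|\lesssim2^k\sum_{Q\subseteq Q_0}\Big(\frac{l(Q)}{|x-x_{Q_0}|}\Big)^{n+\sigma}\lesssim2^k\Big(\frac{l(Q_0)}{|x-x_{Q_0}|}\Big)^{n+\sigma}.
\]
As $(n+\sigma)q>n$, it follows that $\|u\|_q^q\lesssim2^{kq}|Q_0|$. The sum over $Q_0$ and $k$ is at most a constant times $\sum_k2^{kq}|\Omega_k|\lesssim\|S\|_q^q$.
\end{proof}

\subsection{Paraproducts}
Bony's paraproduct and resonant product are
\[
\Pi(f,h):=\sum_jS_{j-3}f\,\Delta_jh,\qquad R(f,h):=\sum_{|i-j|\le2}\Delta_if\,\Delta_jh .
\]
Let $\pi_1$ and $\pi_3$ be their symbols and put $\pi_2(\xi,\eta)=\pi_1(\eta,\xi)$. These functions are smooth away from the origin, and $\pi_1+\pi_2+\pi_3=1$. We have $\pi_1=1$ for $|\xi|\le|\eta|/16$ and $\pi_1=0$ for $|\xi|\ge|\eta|/2$. Hence $\pi_3$ is supported where $\frac1{16}\le\frac{|\xi|}{|\eta|}\le16$, and $\pi_3=1$ for $|\xi+\eta|\le|\eta|/2$.

\begin{theorem*}[A]
For $f\in\So$ and $h\in L^2$,
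\[
\|\Pi(f,h)\|_q+\|R(f,h)\|_q\lesssim\|f\|_{H^p}\|h\|_{X^r}.
\]
\end{theorem*}

This is classical. For $r<\infty$ it follows from \eqref{annuli} and the inequalities of Cauchy--Schwarz and H\"older. For $r=\infty$, both $\Pi(\cdot,h)$ and $R(\cdot,h)$ are Calder\'on--Zygmund operators with kernel estimates of all orders and constants $O(\|h\|_{BMO})$, so they map $H^p$ to $L^p$ \cite[Chapters III and VII]{Ste}.

\subsection{Classical Symbols}\label{symbols}
For $\rho\ge0$ we denote by $\OO_\rho(u;v)$ any function of $(u,v)$ which is smooth for $0<|u|\le|v|/2$ and satisfies there
\[
|\partial_u^\alpha\partial_v^\beta\OO_\rho(u;v)|\le C_{\alpha\beta}|u|^{\rho-|\alpha|}|v|^{-\rho-|\beta|}\qquad\text{for all }\alpha,\beta .
\]
We write $\M\otimes\M$ for the set of finite sums of products $\tau(\xi)\tau'(\eta)$ with $\tau,\tau'\in\M$.

\begin{definition}\label{classical}
A symbol $m$ is \emph{classical} if it is smooth where $\xi$, $\eta$ and $\xi+\eta$ are all nonzero, $m(2\xi,2\eta)=m(\xi,\eta)$, and there are $0<\delta\le1$ and $a,b,c\in\M\otimes\M$ such that
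\begin{align*}
(m-c)(\xi,\eta)&=\OO_\delta(\eta;\xi),\\
(m-c)(\xi,\eta)&=a(\xi,\eta)+\OO_\delta(\xi;\eta),\\
(m-c)(\zeta-\eta,\eta)&=b(\zeta,\eta)+\OO_\delta(\zeta;\eta).
\end{align*}
We call $a,b,c$ the \emph{traces} of $m$.
\end{definition}

A classical symbol is bounded, and its traces are the following limits as $k\to\infty$:
\begin{equation}\label{limits}
\begin{gathered}
c(\xi,\eta)=\lim m(2^k\xi,\eta),\qquad a(\xi,\eta)=\lim m(2^{-k}\xi,\eta)-c(\xi,\eta),\\
b(\zeta,\eta)=\lim m(2^{-k}\zeta-\eta,\eta)-c(-\eta,\eta).
\end{gathered}
\end{equation}
For $q>1$ we shall only need the first of the following conditions, and for $q\le1$ the other two.
\begin{itemize}
\item[(N)] For every $\eta\ne0$, the function $m(\cdot,\eta)$ is not identically zero.
\item[(N$'$)] For every integer $\rho\ge1$ there are finitely many smooth functions $u_i,v_i$ on $\rn\setminus\{0\}$ such that $m(\xi,\eta)=\sum_iu_i(\xi)v_i(\eta)+\OO_\rho(\xi;\eta)$, and for no $\eta\ne0$ is $m(\cdot,\eta)$ a linear combination of the $u_i$.
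\item[(R)] We have $m(\zeta-\eta,\eta)=m_0(\zeta,\eta)+\OO_\sigma(\zeta;\eta)$, where $\sigma>n(\frac1q-1)$ and $m_0$ is smooth also at $\zeta=0$.
\end{itemize}
If $q\le1$ and (R) holds, then $b(\zeta,\eta)=b(\eta)$ does not depend on $\zeta$, by \eqref{limits}.

Choose linearly independent $\tau_1,\dots,\tau_N\in\M$, and $a_i,b_i,c_i\in\M$, with
\[
a=\sum_i\tau_i\otimes a_i,\qquad b=\sum_i\tau_i\otimes b_i,\qquad c=\sum_i\tau_i\otimes c_i .
\]
By independence there are points $\xi_1,\dots,\xi_N$ with $\det[\tau_i(\xi_l)]\ne0$. Hence
\[
\sup_{\xi\neq0}\|a(\xi,D)g\|\simeq\sum_i\|a_i(D)g\|
\]
for any quasi norm, and likewise for $b$ and $c$. Here $a(\xi,D)$ is the Fourier multiplier with symbol $\eta\mapsto a(\xi,\eta)$. Put
\[
e:=m-c-\pi_1a-\pi_3\,b(\xi+\eta,\eta),\qquad e_k:=\pi_ke .
\]
Then
\begin{equation}\label{split}
T_m(f,g)=\sum_{i=1}^N\Big[\tau_i(D)f\cdot c_i(D)g+\Pi\big(\tau_i(D)f,a_i(D)g\big)+\tau_i(D)R\big(f,b_i(D)g\big)\Big]+T_e(f,g).
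\end{equation}
The symbol $e$ is $\OO_\delta$ in each of the three regions of Definition \ref{classical}. In particular \eqref{block} gives
\begin{equation}\label{offdiag}
|T_{e_k}(\Delta_if,\Delta_jg)|\lesssim2^{-\delta|i-j|}\Delta_i^*f\,\Delta_j^*g,\qquad k=1,2 .
\end{equation}
For the region $|\xi|\simeq|\eta|$ we use the next lemma.

\begin{lemma}\label{packet}
Let $\mu$ be a bounded symbol which is supported where $\frac1{16}\le\frac{|\xi|}{|\eta|}\le16$ and is smooth for $\xi+\eta\ne0$. Suppose that $\mu(\zeta-\eta,\eta)=\mu_0(\zeta,\eta)+\OO_\sigma(\zeta;\eta)$, where $\sigma\ge0$ and $\mu_0$ is smooth also at $\zeta=0$. Then for $f\in\So$ and $g\in L^2$, the function $u=T_\mu(f,g)$ satisfies
\[
|u(x)|+|\nabla u(x)|\le C_f(1+|x|)^{-n-\sigma}\inf_{[0,1)^n}\G g .
\]
If $\sigma>0$, then $\int u=\int\mu_0(0,\eta)\hat f(-\eta)\hat g(\eta)\,d\eta$.
\end{lemma}

\begin{proof}
Denote the infimum by $G$. The function $\hat u$ is supported in a fixed ball, and in the integral defining it, $\eta$ stays in a fixed compact set $E\subset\rn\setminus\{0\}$. For smooth $\theta$ supported in $E$ and a fixed large $J$,
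\[
\Big|\int\theta\hat g\Big|\le\sum_{|j|\le J}\int|\hat\theta||\Delta_jg|\lesssim G\int|\hat\theta(y)|(1+|y|)^Ldy\lesssim G\|\theta\|_{C^J}.
\]
Differentiating under the integral sign, we find that $\hat u=U_0+U_1$, where both terms are supported in a fixed ball, $|\partial^\alpha U_0|\le C_\alpha G$ everywhere, and $|\partial^\alpha U_1(\zeta)|\le C_\alpha G|\zeta|^{\sigma-|\alpha|}$ for $\zeta\neq0$. The inverse Fourier transform of $U_0$ decreases rapidly. That of $\psi(2^{-k}\cdot)U_1$ is bounded by $CG2^{k(n+\sigma)}(1+2^k|x|)^{-n-\sigma-1}$, and it vanishes for large $k$. Summing over $k$ gives the bound for $u$, and the same argument applies to $\nabla u$. The last assertion is the value of $\hat u(0)$.
\end{proof}

\section{The operator norm of classical bilinear multipliers}
We can now state the main theorem.

\begin{theorem}\label{main}
Let $0<q\le p<\infty$ and $\frac1r=\frac1q-\frac1p$. Let $m$ be a classical symbol with traces $a,b,c$. Assume \emph{(N)} if $q>1$, and assume \emph{(N$'$)} and \emph{(R)} if $q\le1$. Then for every $g\in L^2$,
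\[
\opn{T_m(\cdot,g)}\simeq\|g\|_{F^r}+\sup_{\xi\ne0}\|a(\xi,D)g\|_{X^r}+\sup_{\zeta\ne0}\|b(\zeta,D)g\|_{X^r}+\sup_{\xi\ne0}\|c(\xi,D)g\|_{r}.
\]
The upper bound holds without \emph{(N)} and \emph{(N$'$)}.
\end{theorem}

In particular the norm depends on the admissible exponents, up to constants, only through $\frac1q-\frac1p$. We deduce the theorem from four propositions. In the first three, $m$ is classical and $g\in L^2$.

\begin{proposition}\label{propE}
If $q\le1$, assume \emph{(R)}. Then $\opn{T_e(\cdot,g)}\lesssim\|g\|_{F^r}$.
\end{proposition}

\begin{proposition}\label{propF}
Assume \emph{(N)} if $q>1$, and \emph{(N$'$)} if $q\le1$. Then
\[
\|g\|_{F^r}\lesssim\opn{T_m(\cdot,g)}.
\]
\end{proposition}

\begin{proposition}\label{propAC}
For each $i$,
\[
\|a_i(D)g\|_{X^r}+\|c_i(D)g\|_r\lesssim\opn{T_m(\cdot,g)}+\|g\|_{F^r}.
\]
\end{proposition}

\begin{proposition}\label{propR}
For $h\in L^2$ we have $\|h\|_{X^r}\lesssim\opn{R(\cdot,h)}+\|h\|_{F^r}$.
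\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from \eqref{split}, H\"older's inequality, Theorem (A) and Proposition \ref{propE}. For the terms involving $R$ we use that $\tau_i(D)$ is bounded on $L^q$ if $q>1$, and that these terms add up to $R(f,b(D)g)$ if $q\le1$.

For the lower bound let $A=\opn{T_m(\cdot,g)}<\infty$. By Propositions \ref{propF} and \ref{propAC}, all terms in the formula except the one involving $b$ are $O(A)$. Let $\mu(\xi,\eta)=\pi_3(\xi,\eta)b(\xi+\eta,\eta)$. Applying the upper bounds to the other parts of \eqref{split}, we obtain
\[
\opn{T_\mu(\cdot,g)}\lesssim A .
\]

\textbf{Case $q\le1$.} Here $T_\mu(\cdot,g)=R(\cdot,b(D)g)$ and $\|b(D)g\|_{F^r}\lesssim\|g\|_{F^r}\lesssim A$. Proposition \ref{propR} gives $\|b(D)g\|_{X^r}\lesssim A$.

\textbf{Case $q>1$.} The transpose of $T_\mu(\cdot,g)$ is $T_{\mu'}(\cdot,g)$, where
\[
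\mu'(\xi,\eta)=\pi_3(-\xi-\eta,\eta)\,b(-\xi,\eta).
\]
It maps $L^{q'}=H^{q'}$ to $L^{p'}$ with norm $O(A)$, and $\frac1{p'}-\frac1{q'}=\frac1r$. The symbol $\mu'$ equals $b(-\xi,\eta)$ for $|\xi|\le|\eta|/2$, and it vanishes in conic neighborhoods of $\eta=0$ and of $\xi+\eta=0$. So it is classical, with traces $b(-\xi,\eta)$, $0$ and $0$. Proposition \ref{propAC}, applied to $\mu'$, gives $\sup_\zeta\|b(\zeta,D)g\|_{X^r}\lesssim A$.
\end{proof}

We begin with the estimate for the remainder.

\begin{proof}[Proof of Proposition \ref{propE}]
The functions $T_{e_1}(f,\Delta_jg)$ and $T_{e_2}(\Delta_jf,g)$ have Fourier support where $|\zeta|\simeq2^j$. By \eqref{offdiag}, both are bounded by $C\,\G g\sum_i2^{-\delta|i-j|}\Delta_i^*f$. Therefore \eqref{annuli} and Young's inequality for sequences give
\[
\|T_{e_1}(f,g)\|_q+\|T_{e_2}(f,g)\|_q\lesssim\Big\|\G g\Big(\sum_i(\Delta_i^*f)^2\Big)^{\frac12}\Big\|_q\lesssim\|g\|_{F^r}\|f\|_{H^p}.
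\]
The symbol $e_3$ satisfies the hypotheses of Lemma \ref{packet} with $\mu_0(0,\eta)=0$. If $q>1$ we take $\mu_0=0$ and $\sigma=\delta$, and if $q\le1$ we take $\sigma$ from (R). By translation and dyadic dilation,
\[
T_{e_3}(w_Q,g)=C\big(\inf_Q\G g\big)\mu_Q,
\]
with $\mu_Q$ as in Lemma \ref{molecules}. For a finite wavelet sum $f$, that lemma and \eqref{wavH} yield
\[
\|T_{e_3}(f,g)\|_q\lesssim\sum_w\Big\|\G g\Big(\sum_Q|f_Q|^2\one_Q\Big)^{\frac12}\Big\|_q\lesssim\|g\|_{F^r}\|f\|_{H^p}.
\]
The wavelet series of any $f\in\So$ converges in the Schwartz class, so Fatou's lemma extends the estimate to $\So$.
\end{proof}

Propositions \ref{propF} and \ref{propAC} depend on the following theorem, in which the operator is arbitrary.

\begin{theorem}\label{testing}
Let $T:\So\to L^2$ be linear with $A=\opn{T}<\infty$, and fix $f\in\So$. Put $f_{j,y}(x)=f(2^j(x-y))$ and
\[
\gamma_j(y):=\Big(\int\frac{|Tf_{j,y}(y+2^{-j}x)|^t}{(1+|x|)^{n+1}}\,dx\Big)^{\frac1t},\qquad
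\Gamma(x):=\sup_{j\in\mathbb Z,\ y\in\rn}\frac{\gamma_j(y)}{(1+2^j|x-y|)^L}.
\]
Then $\|\Gamma\|_r\le C_fA$.
\end{theorem}

\begin{proof}
H\"older's inequality gives $\gamma_j(y)\lesssim2^{jn/q}\|Tf_{j,y}\|_q\lesssim2^{jn/r}A$. This settles the case $r=\infty$, so let $r<\infty$.

Take a finite family of dyadic cubes and a point $y_Q$ in each of them. For $l(Q)=2^{-j}$ write $f^Q=f_{j,y_Q}$ and $\gamma_Q=\gamma_j(y_Q)$. Note that $\gamma_Q\lesssim M_t(Tf^Q)$ on $Q$. Let $\mathcal C_k$ consist of the maximal cubes of the family among those with $2^k<\gamma_Q\le2^{k+1}$, and let $\Omega_k$ be their union. Then
\[
\Big\|\max_Q\gamma_Q\one_Q\Big\|_r^r\lesssim\Sigma:=\sum_k2^{kr}|\Omega_k|<\infty .
\]
Put $\lambda_Q=2^{kr/p}$ for $Q\in\mathcal C_k$, and $\lambda_Q=0$ for the remaining cubes. The cubes in each $\mathcal C_k$ are disjoint. Hence, by \eqref{synth}, for every choice of signs $\epsilon_Q$,
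\[
\Big\|\sum_Q\epsilon_Q\lambda_Qf^Q\Big\|_{H^p}^p\lesssim\int\Big(\sum_k2^{2kr/p}\one_{\Omega_k}\Big)^{\frac p2}\lesssim\Sigma .
\]
We apply $T$ and average over the signs. By Khintchine's inequality, the function $U=\max_Q\lambda_Q|Tf^Q|$ satisfies $\|U\|_q\lesssim A\Sigma^{1/p}$. On the other hand $M_tU\gtrsim2^{kr/p}2^k=2^{kr/q}$ on $\Omega_k$. Thus
\[
\Sigma\lesssim\|M_tU\|_q^q\lesssim A^q\Sigma^{\frac qp},
\]
and so $\Sigma^{1/r}\lesssim A$.

By monotone convergence we get $\|\Gamma_0\|_r\lesssim A$, where $\Gamma_0(x)$ is the supremum of $\gamma_j(y)$ over all $j,y$ such that $x$ and $y$ lie in one dyadic cube of side $2^{-j}$. Finally, $\Gamma_0\ge\gamma_j(y)$ on a cube of side $2^{-j}$ containing $y$, so that $\gamma_j(y)\lesssim(1+2^j|x-y|)^{n/t}M_t\Gamma_0(x)$ for all $x$. Hence $\Gamma\lesssim M_t\Gamma_0$, and the theorem follows.
\end{proof}

We shall apply this theorem to $T=T_m(\cdot,g)$ and to finitely many test functions. Then $\gamma_j$ and $\Gamma$ will denote the sums of the corresponding quantities. Observe that for $\tilde g(x)=g(y+2^{-j}x)$,
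\begin{equation}\label{scaling}
T_m(f,\tilde g)(x)=T_m(f_{j,y},g)(y+2^{-j}x).
\end{equation}
So an inequality proved for all $g$ at the origin and at unit scale holds at every point and every dyadic scale.

\begin{proof}[Proof of Proposition \ref{propF}]
We may assume that $A=\opn{T_m(\cdot,g)}$ is finite. If $q\le1$, fix an integer $\rho\ge2L+n+\frac nt+1$ and take $u_1,\dots,u_d$ and $v_1,\dots,v_d$ from (N$'$). We may assume that the $u_i$ are linearly independent. If $q>1$, let $d=0$.

Fix $\eta_0\ne0$. The functions $m(\cdot,\eta_0),u_1,\dots,u_d$ are linearly independent on $\rn\setminus\{0,-\eta_0\}$. So this set contains points $\xi_0^0,\dots,\xi_d^0$ such that
\[
\mathcal D(\xi_0,\dots,\xi_d,\eta):=\det\big[m(\xi_l,\eta),u_1(\xi_l),\dots,u_d(\xi_l)\big]_{l=0}^d
\]
does not vanish at $(\xi_0^0,\dots,\xi_d^0,\eta_0)$. Let $\hat f_l$ and $\hat\chi$ be nonnegative smooth bumps, supported in small balls around $\xi_l^0$ and $-\eta_0-\sum_l\xi_l^0$ respectively, and positive at the centers. For $h\in L^2$ define
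\[
Vh:=\chi\det\big[T_m(f_l,h),u_1(D)f_l,\dots,u_d(D)f_l\big]_{l=0}^d=\sum_{l=0}^d\chi_l\,T_m(f_l,h).
\]
The $\chi_l$ are fixed Schwartz functions with compact Fourier support. By multilinearity of the determinant, $\int Vh=\theta(D)h(0)$, where
\[
\theta(\eta)=\int\mathcal D(\xi_0,\dots,\xi_d,\eta)\,\hat\chi\Big(-\eta-\sum_l\xi_l\Big)\prod_l\hat f_l(\xi_l)\,d\xi_0\cdots d\xi_d .
\]
If the balls are small enough, then $\theta$ is smooth, is supported near $\eta_0$, and $\theta(\eta_0)\ne0$. Also $\|Vg\|_t\lesssim\gamma_0(0)$. We claim that for all large integers $K$,
\begin{equation}\label{claim}
|\theta(D)g(0)|\le C2^{\frac{Kn}t}\gamma_0(0)+C2^{-K}E,\qquad E:=\sup_{k\ge0}2^{-k(n+L)}\Delta_k^*g(0),
\end{equation}
with $C$ independent of $K$.

For $q>1$ we have $t=1$, and the claim follows from $|\theta(D)g(0)|\le\|Vg\|_1$. Let $q\le1$. For large $K$ we have $\theta(D)g=\theta(D)S_Kg$, and $VS_Kg$ has Fourier support in a ball of radius $C2^K$. So \eqref{nik} gives
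\begin{equation}\label{afternik}
|\theta(D)g(0)|\le\|VS_Kg\|_1\lesssim2^{\frac{Kn}t}\Big(\|Vg\|_t+\Big\|\sum_{k>K}V\Delta_kg\Big\|_t\Big).
\end{equation}
In the determinant defining $V\Delta_kg$, subtract from the first column the column of $u_i$ multiplied by $v_i(D)\Delta_kg$, for each $i$. This replaces $m$ by $m'=m-\sum u_i\otimes v_i=\OO_\rho(\xi;\eta)$. For $k>K$, \eqref{block} gives
\[
|T_{m'}(f_l,\Delta_kg)(x)|\lesssim2^{-k\rho}\Delta_k^*g(x)\le2^{-k(\rho-L)}(1+|x|)^L\Delta_k^*g(0)\le2^{-k(\frac nt+1)}(1+|x|)^LE .
\]
Since the $\chi_l$ decrease rapidly, the last norm in \eqref{afternik} is $O(2^{-K(\frac nt+1)}E)$. This proves \eqref{claim}.

Now put $G_j(x)=\sup_{k\ge0}2^{-kn}\Delta_{j+k}^*g(x)$. It is finite, because $\|\Delta_kg\|_\infty\lesssim2^{kn/2}\|g\|_2$. We transfer \eqref{claim} by \eqref{scaling} and use $\Delta^*_{j+k}g(y)\le2^{kL}(1+2^j|x-y|)^L\Delta^*_{j+k}g(x)$. The result is
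\[
\sup_y\frac{|\theta(2^{-j}D)g(y)|}{(1+2^j|x-y|)^L}\le C2^{\frac{Kn}t}\Gamma(x)+C2^{-K}G_j(x).
\]
By compactness, finitely many choices of $\eta_0$ give functions $\theta_\nu$ with no common zero on the support of $\psi$. Then $\psi=\sum_\nu\kappa_\nu\theta_\nu$ with $\kappa_\nu\in C_c^\infty$. Using all the corresponding test functions in $\Gamma$, we obtain
\[
\Delta_j^*g\le C2^{\frac{Kn}t}\Gamma+C2^{-K}G_j,\qquad j\in\mathbb Z .
\]
Since $2^{-kn}G_{j+k}\le G_j$ for $k\ge0$, the left side may be replaced by $G_j$. We fix $K$ with $C2^{-K}\le\frac12$ and absorb the last term. Thus $\G g\lesssim\Gamma$ pointwise, and Theorem \ref{testing} gives $\|g\|_{F^r}\lesssim A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propAC}]
Assume that $B=\opn{T_m(\cdot,g)}+\|g\|_{F^r}$ is finite, and write $h_i=a_i(D)g$ and $\tilde h_i=c_i(D)g$. We first show that for $f\in\So$, almost everywhere on $[0,1)^n$,
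\begin{equation}\label{local}
\Big|T_m(f,g)-\sum_i\tau_i(D)f\cdot(\tilde h_i+h_i-S_0h_i)\Big|\le C_f\,\G g .
\end{equation}
We use \eqref{split}. For $f'\in\So$ the sum
\[
\Pi(f',h_i)-f'(h_i-S_0h_i)=\sum_j\big(S_{j-3}f'-\one_{\{j>0\}}f'\big)\Delta_jh_i
\]
has finitely many terms, so it is $O(\G g)$. The contributions of $e_1$ and $e_2$ are $O(\G g)$ by \eqref{offdiag}. What is left has the symbol $\pi_3b(\xi+\eta,\eta)+e_3$, and Lemma \ref{packet} with $\sigma=0$ applies to it. This proves \eqref{local}.

Recall that $\det[\tau_i(\xi_l)]\ne0$. If $\hat f_l$ is a narrow nonnegative bump of integral one at $\xi_l$, then $\tau_i(D)f_l(x)$ is uniformly close to $\tau_i(\xi_l)e^{2\pi ix\cdot\xi_l}$ on $[0,1]^n$. We fix $f_1,\dots,f_N$ so that the matrix $[\tau_i(D)f_l(x)]$ has a bounded inverse on this cube. Then \eqref{local} gives, on $[0,1)^n$,
\[
|\tilde h_i+h_i-S_0h_i|\lesssim\sum_l|T_m(f_l,g)|+\G g .
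\]
Fix $i$ and drop it from the notation. By \eqref{scaling} and Theorem \ref{testing}, every cube $Q$ of side $2^{-j}$ satisfies
\begin{equation}\label{cube}
\avr{|\tilde h+h-S_jh|^t}{Q}^{\frac1t}\le\inf_QW,\qquad W:=C(\Gamma+M_t\G g),\qquad\|W\|_r\lesssim B .
\end{equation}

Let $Q_0$ be a dyadic cube. Summing \eqref{cube} over its dyadic subcubes of side $2^{-j}$ gives $\int_{Q_0}|\tilde h+h-S_jh|^t\le\int_{Q_0}W^t$. As $j\to\infty$ we have $S_jh\to h$ in $L^2$, and so $\int_{Q_0}|\tilde h|^t\le\int_{Q_0}W^t$. Therefore $|\tilde h|\le W$ almost everywhere, and $\|\tilde h\|_r\lesssim B$.

It remains to estimate $h$. Let $Q$ have side $2^{-j}$ and put $z_Q=S_jh(x_Q)$. From \eqref{cube} and $|\tilde h|\le W$ we get $\avr{|h-S_jh|^t}{Q}\le2\avr{W^t}{Q}$. Also, on $Q$,
\[
|\nabla S_jh|\le\sum_{k\le j}|\nabla\Delta_kh|\lesssim2^j\inf_Q\G g\lesssim2^j\inf_QW .
\]
Consequently
\begin{equation}\label{osc}
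\avr{|h-z_Q|^t}{Q}^{\frac1t}+\sup_Q|S_jh-z_Q|\lesssim\inf_QM_tW .
\end{equation}
By the theorem of John and Str\"omberg \cite{Str}, $\|h\|_{BMO}\simeq\sup_Q\inf_{z\in\mathbb C}\avr{|h-z|^t}{Q}^{1/t}$. So \eqref{osc} finishes the proof when $r=\infty$.

Let $r<\infty$ and $u=|h|^t$. Since $t\le1$, \eqref{osc} shows that the sharp maximal function of $u$ satisfies $u^\#\lesssim(M_tW)^t$. The local Fefferman--Stein inequality \cite{FS} gives, for every cube $Q$,
\[
\|u-\avr{u}{Q}\|_{L^{r/t}(Q)}\lesssim\|u^\#\|_{r/t}\lesssim B^t .
\]
As $Q$ increases to $\rn$ we have $\avr{u}{Q}\to0$, because $h\in L^2$. Hence $\|h\|_r\lesssim B$ by Fatou's lemma. Using \eqref{osc} once more, we get $\sup_j|S_jh|\lesssim M_th+M_tW$. For $2^{-j}\le s<2^{1-j}$ we also have $|\phi(sD)h-S_jh|\lesssim\G g$. Taking $L^r$ norms gives $\|h\|_{H^r}\lesssim B$.
\end{proof}

In the last proof we replace $R$ by the diagonal part of the wavelet expansion of a product, a device that appears in \cite{Dob}. The test function is of the kind used in the factorization of tent spaces \cite{CV}.

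\begin{proof}[Proof of Proposition \ref{propR}]
Assume that $B=\opn{R(\cdot,h)}+\|h\|_{F^r}$ is finite, and fix a wavelet $w$. Let $\varphi\in C_c^\infty$ be nonnegative, positive on $[0,1]^n$ and of integral one, and put $\varphi_Q(x)=\varphi((x-x_Q)/l(Q))$. Lemma \ref{packet} applies to $\pi_3$ with $\mu_0=1$ and any $\sigma>0$. It shows in particular that
\[
\int R(w_Q,h)=\int w_Qh=h_Q\int\varphi_Q .
\]
Moreover $|h_Q|\lesssim\inf_Q\G h$. Hence $R(w_Q,h)-h_Q\varphi_Q=C(\inf_Q\G h)\mu_Q$, with $\mu_Q$ as in Lemma \ref{molecules}. For a finite sum $f=\sum f_Qw_Q$ it follows that
\[
\Big\|\sum_Qf_Qh_Q\varphi_Q\Big\|_q\lesssim\|R(f,h)\|_q+\|h\|_{F^r}\|f\|_{H^p}\le B\|f\|_{H^p}.
\]
Let $\mathcal F$ be a finite family of dyadic cubes with $h_Q\ne0$, and take $f_Q=\lambda_Q\overline{h_Q}$ for $Q\in\mathcal F$, with $\lambda_Q>0$. All terms on the left are then nonnegative, so
\begin{equation}\label{positive}
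\Big\|\sum_{Q\in\mathcal F}\lambda_Q|h_Q|^2\one_Q\Big\|_q\lesssim B\Big\|\Big(\sum_{Q\in\mathcal F}\lambda_Q^2|h_Q|^2\one_Q\Big)^{\frac12}\Big\|_p .
\end{equation}
Put $S=(\sum_{Q\in\mathcal F}|h_Q|^2\one_Q)^{1/2}$.

\textbf{Case $r=\infty$.} Suppose that the cubes of $\mathcal F$ lie in $Q_0$, and take $\lambda_Q=1$. Then
\[
\|S\|_{2p}^2\lesssim B\|S\|_p\le B|Q_0|^{\frac1{2p}}\|S\|_{2p}.
\]
Since $\mathcal F$, $Q_0$ and $w$ are arbitrary, \eqref{wavB} gives $\|h\|_{BMO}\lesssim B$.

\textbf{Case $r<\infty$.} Take
\[
\lambda_Q=\Big(\sum_{Q'\in\mathcal F,\ Q'\supseteq Q}|h_{Q'}|^2\Big)^{\frac12(\frac rp-1)}.
\]
For $\vartheta>0$ we have $1-x^\vartheta\simeq1-x$ on $[0,1]$. So for $0=x_0<x_1<\dots<x_k$,
\[
\sum_{i=1}^k(x_i-x_{i-1})x_i^{\vartheta-1}\simeq\sum_{i=1}^k(x_i^\vartheta-x_{i-1}^\vartheta)=x_k^\vartheta .
\]
We apply this along the chain of cubes containing a given point, with $\vartheta=\frac r{2q}$ and with $\vartheta=\frac rp$. It gives
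\[
\sum_{Q\in\mathcal F}\lambda_Q|h_Q|^2\one_Q\simeq S^{\frac rq},\qquad\sum_{Q\in\mathcal F}\lambda_Q^2|h_Q|^2\one_Q\simeq S^{\frac{2r}p}.
\]
Now \eqref{positive} reads $\|S\|_r^{r/q}\lesssim B\|S\|_r^{r/p}$, that is, $\|S\|_r\lesssim B$. Letting $\mathcal F$ increase and using \eqref{wavH}, we get $\|h\|_{H^r}\lesssim B$.
\end{proof}

\section{Coifman--Meyer operators and commutators}\label{applications}
We first specialize Theorem \ref{main} to smooth symbols, for which it holds with no restriction on $q$.

\begin{theorem}\label{smooth}
Let $0<q\le p<\infty$. Let $m$ be smooth on $\mathbb R^{2n}\setminus\{0\}$ with $m(2\xi,2\eta)=m(\xi,\eta)$. For every $\eta\ne0$, assume that $m(\cdot,\eta)$ is not identically zero if $q>1$, and is not constant if $q\le1$. Let $g\in L^2$ and $A=\opn{T_m(\cdot,g)}$.
\begin{itemize}
\item[(i)] If $m(\xi,0)$ is not constant, then $A\simeq\|g\|_{H^r}$ for $q<p$, and $A\simeq\|g\|_\infty$ for $q=p$.
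\item[(ii)] If $m(\xi,0)$ is a constant $\kappa$, then
\[
A\simeq\|g\|_{F^r}+|\kappa|\|g\|_r+\|m(0,D)g-\kappa g\|_{X^r}+\|m(-D,D)g-\kappa g\|_{X^r}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Taylor's formula, $m$ is classical with $\delta=1$ and
\[
c=m(\xi,0),\qquad a=m(0,\eta)-m(\xi,0),\qquad b=m(-\eta,\eta)-m(-\eta,0).
\]
Condition (R) is trivial. Taylor expansion at $\xi=0$ gives the expansion in (N$'$) with monomials $u_i$. A bounded polynomial is constant, so (N$'$) holds. Part (ii) is now Theorem \ref{main}. For (i), observe that $a(\xi,D)g-a(\xi',D)g=(m(\xi',0)-m(\xi,0))g$.
\end{proof}

Taking $m=\pi_1$ and $m=\pi_3$, we see that both $\Pi(\cdot,g)$ and $R(\cdot,g)$ have norm comparable to $\|g\|_{X^r}$ for all $0<q\le p<\infty$. The next theorem decides, for $r>1$, when a symbol has this lower bound.

\begin{theorem}\label{criterion}
Let $1<r\le\infty$ and let $m$ be classical. If $q\le1$, assume \emph{(N$'$)} and \emph{(R)}. The inequality
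\[
\|g\|_{X^r}\lesssim\opn{T_m(\cdot,g)},\qquad g\in L^2,
\]
holds if and only if there is no $\eta_0\ne0$ at which $a(\cdot,\eta_0)$, $b(\cdot,\eta_0)$ and $c(\cdot,\eta_0)$ all vanish identically.
\end{theorem}

For a smooth symbol and $1<q<p$, this says that \eqref{CM} can be reversed exactly when $m(\xi,0)\not\equiv0$, or $|m(0,\eta)|+|m(-\eta,\eta)|>0$ for all $\eta\ne0$.

\begin{proof}
List the functions $a_i,b_i,c_i$ as $\sigma_1,\sigma_2,\dots$. The condition says that they have no common zero. If it holds, then (N) follows from \eqref{limits}. Also $1=\sum_k\sigma_k'\sigma_k$ with $\sigma_k'=\overline{\sigma_k}/\sum_l|\sigma_l|^2\in\M$, so $\|g\|_{X^r}\lesssim\sum_k\|\sigma_k(D)g\|_{X^r}$. Since $L^r\subseteq X^r$, Theorem \ref{main} gives the inequality.

Suppose now that $\eta_0$ is a common zero. Let $\hat\chi\ne0$ be smooth and supported in $|\xi|\le|\eta_0|/4$, and put
\[
\chi_j(x)=\chi(x)e^{2\pi i2^j\eta_0\cdot x},\qquad g_J=\sum_{j=1}^J\chi_j .
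\]
Each $\Delta_k$ annihilates all but boundedly many $\chi_j$, so $\|g_J\|_{F^r}\lesssim1$. Since $\sigma_k(\eta_0)=0$,
\[
|\sigma_k(D)\chi_j(x)|=|\sigma_k(\eta_0+2^{-j}D)\chi(x)|\lesssim2^{-j}(1+|x|)^{-n-1}.
\]
By the upper bound in Theorem \ref{main}, the operators $T_m(\cdot,g_J)$ are uniformly bounded. If the $g_J$ were bounded in $X^r$, a weak$^*$ limit point $g$ would satisfy $\int g\overline{\chi_j}=\|\chi\|_2^2$ for every $j\ge1$. This contradicts the Riemann--Lebesgue lemma, because $g\overline\chi\in L^1$.
\end{proof}

For nonconstant $\tau\in\M$, the commutator $[g,\tau(D)]$ has the classical symbol $\tau(\xi)-\tau(\xi+\eta)$, with $c=0$ and $a=\tau(\xi)-\tau(\eta)$. So for $q>1$ its norm is comparable to $\|g\|_{X^r}$, in agreement with \cite{CRW,Jan,Uch,Hyt}.

We turn to the fractional Leibniz rule. Let $|D|^s$ have the symbol $|\xi|^s$, and put
\[
H_s(F,B):=|D|^s(FB)-F|D|^sB-B|D|^sF .
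\]
The upper estimate in the next theorem is due to Kenig, Ponce and Vega \cite{KPV} for $1<q<p$; see \cite{DLi,LS} for extensions. When $s_1=s_2$ and $p=r>1$, the lower estimate follows by taking $F=\overline B$ in Stein's characterization of potential spaces \cite{Ste61}.

\begin{theorem}\label{leibniz}
Let $0<s_1,s_2<1$, $s=s_1+s_2$ and $\frac n{n+s}<q\le p<\infty$. Then for $B\in W^{s,2}(\rn)$,
\[
\sup_{0\ne F\in\So}\frac{\|H_s(F,B)\|_q}{\||D|^{s_1}F\|_{H^p}}\simeq\||D|^{s_2}B\|_{X^r}.
\]
\end{theorem}

\begin{proof}
We have $H_s(F,B)=T_m(|D|^{s_1}F,|D|^{s_2}B)$ with
\[
m(\xi,\eta)=\frac{|\xi+\eta|^s-|\xi|^s-|\eta|^s}{|\xi|^{s_1}|\eta|^{s_2}}.
\]
This symbol is classical, with $\delta=\min\{s_1,s_2,1-s_1,1-s_2\}$, $a=c=0$ and $b=-2$. It satisfies (N), and it satisfies (R) with $\sigma=s$. Expanding $|\xi+\eta|^s$ at $\xi=0$ gives the expansion in (N$'$), where the $u_i$ are $|\xi|^{s_2}$ and $\xi^\alpha|\xi|^{-s_1}$, $|\alpha|\le\rho$. These functions are smooth at $\xi=-\eta$, whereas $m(\cdot,\eta)$ is not, since $0<s<2$. So (N$'$) holds, and Theorem \ref{main} applies.
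\end{proof}

Here the only nonzero trace is $b$. For $q<1$, therefore, the Hardy norm in the lower bound comes entirely from the adjoint paraproduct. In the next theorem three different spaces occur within one family of operators. The diagonal case goes back to \cite{Cal,Mur,JP,You}.

\begin{theorem}\label{fractional}
Let $1<q\le p<\infty$, $s>0$, $\lambda,\mu\ge0$ and $\kappa:=s+\lambda+\mu\le1$. Then for $B\in W^{1,2}(\rn)$,
\[
\big\||D|^\lambda\big[|D|^s,B\big]|D|^\mu\big\|_{L^p\to L^q}\simeq
\begin{cases}
\|\nabla B\|_r,&\kappa=1,\\
\||D|^\kappa B\|_{X^r},&\kappa<1,\ \lambda\mu=0,\\
\||D|^\kappa B\|_{F^r},&\kappa<1,\ \lambda\mu>0 .
\end{cases}
\]
\end{theorem}

\begin{proof}
The operator is $T_m(\cdot,g)$ with $g=|D|^\kappa B$ and
\[
m(\xi,\eta)=|\xi+\eta|^\lambda\big(|\xi+\eta|^s-|\xi|^s\big)|\xi|^\mu|\eta|^{-\kappa}.
\]
This symbol is classical and satisfies (N). Let $\kappa<1$. Then $c=0$; the trace $a$ is $1$ if $\mu=0$ and $0$ otherwise; and $b$ is $-1$ if $\lambda=0$ and $0$ otherwise. If $\kappa=1$, then $c=s\,\xi\cdot\eta/(|\xi||\eta|)$, so that $\sup_\xi\|c(\xi,D)g\|_r\simeq\|\nabla B\|_r$. The other terms in Theorem \ref{main} are then $O(\|g\|_{X^r})$, and $\|g\|_{X^r}\lesssim\|\nabla B\|_r$.
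\end{proof}

We end with an example showing that the Lebesgue, Hardy and Triebel--Lizorkin norms in Theorem \ref{main} have to be kept apart, and that (N) cannot replace (N$'$) when $r\le1$.\\

\textbf{Example.} Let
\[
m_1(\xi,\eta)=\frac{|\xi|^2|\eta|^2|\xi+\eta|^2}{(|\xi|^2+|\eta|^2)^3}.
\]
By Theorem \ref{smooth}, for all $0<q\le p<\infty$,
\[
\opn{T_{m_1}(\cdot,g)}\simeq\|g\|_{F^r},\qquad\opn{T_{1+m_1}(\cdot,g)}\simeq\|g\|_{F^r}+\|g\|_r .
\]
For $n=r=1$, even the second quantity is not comparable to $\|g\|_{H^1}$. To see this, take a nonzero, compactly supported singular measure $\nu$ whose primitive is in the Zygmund class \cite{Kah}, so that $\sup_j\|\Delta_j\nu\|_\infty<\infty$. With a smooth compactly supported approximate identity $\varphi_\varepsilon$, put $g_\varepsilon=\varphi_\varepsilon*\nu-\varphi_1*\nu$ for $0<\varepsilon<1$. These functions have mean zero, are supported in a fixed interval and are bounded in $L^1$. Hence $\sup_j|\Delta_jg_\varepsilon(x)|\lesssim(1+|x|)^{-2}$. They are unbounded in $H^1$, since their limit $\nu-\varphi_1*\nu$ is not a function.

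Finally, the symbol $m=1$ satisfies (N) and (R), and its operator norm is at most $\|g\|_r$. For $r\le1$ this does not control $\|g\|_{F^r}$, which is infinite for every Schwartz function with nonzero integral.

\end{document}
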